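\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tv}{{\textsc{tv}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Twins in balanced community modulated recursive trees]{Twins and testing in balanced community modulated recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the balanced community modulated random recursive tree, or BCMRT, nodes arrive in pairs of opposite types, and each node picks a parent of the other type with probability $q$. Ben-Hamou and Velona proved that two values of $q\in[0,1/2]$ can be told apart from the unrooted unlabelled tree, with an advantage over guessing that does not vanish as the tree grows. We give a short proof of this theorem. After normalisation, the sum of all distances in the tree is a deterministic term, plus a martingale, plus a weighted sum of distances between twins, i.e., nodes that arrived together. The expected distance between twins is monotone in $q$ by a parity argument, and the same decomposition bounds the variance. We also give a short proof, with better constants, of their clustering theorem for time-labelled trees.
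\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

A uniform recursive tree (URT) grows by joining each new node to an earlier node chosen uniformly at random. S.~Bhamidi, R.~Fan, N.~Fraiman, and A.~Nobel~\cite{BFFN} added two communities to this mechanism. A.~Ben-Hamou and V.~Velona~\cite{BV} then studied the following variant, in which the communities always have equal sizes.

\begin{definition}[BCMRT$(q)$]
Let $q\in[0,1]$ and $V_n=\{1,\dots,n\}\times\{A,B\}$. The node $(k,\Lambda)$ has time-label $k$ and type $\Lambda$. The roots $(1,A)$ and $(1,B)$ are joined by the root edge. Every node $v=(k,\Lambda)$ with $k\geq2$ draws a uniform element $U_v$ of $\{1,\dots,k-1\}$ and a Bernoulli$(q)$ bit $b_v$, all these variables being independent. It is joined to its parent, which has time-label $U_v$, and has type $\Lambda$ if and only if $b_v=0$. The resulting tree on $V_n$ is denoted by $T_n$.
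\end{definition}

We call $(k,A)$ and $(k,B)$ \emph{twins}. We write $d(u,v)$ for the graph distance, which does not change as the tree grows, and $\cF_k$ for the $\sigma$-field generated by the draws of the nodes in $V_k$. The types are never observed. Following~\cite{BV}, there are three possible observations:
\begin{itemize}
\item \emph{time-labelled}: the shape of $T_n$ and the time-label of each node;
\item \emph{rooted unlabelled}: the shape of $T_n$ and the position of the root edge;
\item \emph{unrooted unlabelled}: the shape of $T_n$ alone.
\end{itemize}
In each case, $d_\tv(q_0,q_1)$ is the total-variation distance between the laws of the observation under $q_0$ and $q_1$. The risk of a test of $q_0$ against $q_1$ is the average of its two error probabilities, and the optimal risk is $\bR^\star_{q_0,q_1}=\frac12(1-d_\tv(q_0,q_1))$.

\subsection{Main results}

Our main purpose, carried out in Section~\ref{sec:testing}, is a new proof of the testing theorem of Ben-Hamou and Velona~\cite[Theorems 7 and 11]{BV}: in both unlabelled settings, for all $0\leq q_0<q_1\leq1/2$,
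\[
\sup_{n\geq2}\bR^\star_{q_0,q_1}<\frac12\,.
\]
Like them, we use the sum $S_n$ of all pairwise distances. At each step, all existing nodes receive the same expected number of children, whatever their types. As a result, $q$ enters the one-step evolution of $\E_q[S_n]$ through a single distance, the one between the new twins. When the ancestral lines of two twins first reach a common time-label, they either merge or arrive at another pair of twins, according to the parity of the number of type changes. An induction then shows that twins are on average further apart when $q$ is smaller. The proof covers the larger range $0\leq q_0<q_1<1-q_0$ at no extra cost.

Section~\ref{sec:clustering} is independent of Section~\ref{sec:testing} and treats the other long argument of~\cite{BV}, the clustering theorem for time-labelled trees. That theorem says that, for $q\leq1/50$, every valid coloring with nearly as many monochromatic edges as the true one agrees with it, up to exchanging the colors, on a fraction at least $1/2+\varepsilon$ of the nodes. The proof in~\cite{BV} gives $\varepsilon=10^{-4}$. Ours gives $\varepsilon=1/4$, and some $\varepsilon>0$ for each $q<1/32$.

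\subsection{Open questions}

The following questions from~\cite{BV} are not settled here.
\begin{enumerate}
\item Does the optimal risk tend to $0$ in the unlabelled settings?
\item For which $q$ is clustering possible, and can it be done in polynomial time?
\end{enumerate}

\subsection{Related work}

The only earlier proofs of the two theorems that we know of are those of~\cite{BV}. The choice of $S_n$, the constant $\delta$ below, and the plan of comparing a gap in expectation with a variance all come from that paper. There, $S_n$ is written as a sum over edges of products of subtree sizes. The gap is derived from a coupled recurrence for $S_n$ and a second, type-dependent statistic, together with an inequality between the two. The variance is bounded separately by the Efron--Stein inequality, which requires an analysis of regrafting a subtree and second moments of depths and of subtree sizes. The proof below uses no subtree sizes, no coupled recurrence and no resampling.

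The sum of distances is known as the Wiener index; see~\cite{Moon,Neininger} for the URT. Computing its mean by conditioning on the last step is a standard technique. A recent instance with simultaneous arrivals is~\cite[Proposition 6.1]{BKLMN}, where the new nodes share a parent, so that their mutual distances are constant. Normalising such a recurrence to obtain a martingale goes back to work on path lengths~\cite{Regnier,Mahmoud}, and martingales are applied to the Wiener index of the URT in~\cite{GM}. Counting the parity of the type changes along a path is the usual computation in broadcasting on trees, see for instance~\cite{ADLV}.

For clustering, \cite{BV} adapts the first moment method of~\cite{BMNN}, with a union bound over $2^n$ colorings and a rearrangement lemma that identifies the worst one. We keep the first moment method, but use half of the edges to perform the sum over colorings exactly. A crude estimate then suffices for the other half.

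\section{Testing in unlabelled BCMRT}\label{sec:testing}

\begin{theorem}\label{thm:main}
Let $0\leq q_0<q_1<1-q_0$ and $\delta=\frac13(q_1-q_0)(1-q_0-q_1)$. For an unlabelled {\rm BCMRT}, rooted or unrooted, and for every $n\geq2$,
\[
d_\tv(q_0,q_1)\geq\frac{\delta^2}{5000}\,.
\]
In particular, $\sup_{n\geq2}\bR^\star_{q_0,q_1}<1/2$ whenever $0\leq q_0<q_1\leq1/2$.
\end{theorem}

Define
\[
S_n=\frac12\sum_{u,v\in V_n}d(u,v)\,,\qquad W_n=\frac{S_n}{n(n+1)}\,.
\]
Both are functions of the shape of $T_n$. Let $D_k=d((k,A),(k,B))$ be the distance between the twins with time-label $k$. For $k\geq2$, we have $S_k=S_{k-1}+Y_k+D_k$, where
\[
Y_k=\sum_{\Lambda\in\{A,B\}}\ \sum_{v\in V_{k-1}}d((k,\Lambda),v)\,.
\]
The following identity will give both the gap in expectation and the variance bound.

\begin{proposition}\label{prop:decomposition}
Let $\xi_k=Y_k-\E_q[Y_k\,|\,\cF_{k-1}]$. For all $q\in[0,1]$ and $n\geq2$,
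\begin{equation}\label{eq:decomposition}
W_n=\frac12+\sum_{k=2}^n\frac{4(k-1)}{k(k+1)}+\sum_{k=2}^n\frac{\xi_k}{k(k+1)}+\sum_{k=2}^n\frac{D_k}{k(k+1)}\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Given $\cF_{k-1}$, each $u\in V_{k-1}$ receives on average $\frac{1-q}{k-1}+\frac{q}{k-1}=\frac1{k-1}$ children at step $k$. Such a child is at distance $1+d(u,v)$ from $v\in V_{k-1}$. Hence
\[
\E_q[Y_k\,|\,\cF_{k-1}]=\frac1{k-1}\sum_{u,v\in V_{k-1}}\bigl(1+d(u,v)\bigr)=4(k-1)+\frac{2S_{k-1}}{k-1}\,,
\]
so that
\[
S_k=\frac{k+1}{k-1}\,S_{k-1}+4(k-1)+\xi_k+D_k\,.
\]
Divide by $k(k+1)$ and sum over $k$, starting from $W_1=1/2$.
\end{proof}

We need two lemmas about individual distances. We write $\|\cdot\|_p$ for the $L^p$ norm under $\P_q$.

\begin{lemma}\label{lem:twins}
For $q_0,q_1,\delta$ as in Theorem~\ref{thm:main}, we have $\E_{q_0}[D_k]\geq\E_{q_1}[D_k]$ for every $k\geq1$, and $\E_{q_0}[D_2]-\E_{q_1}[D_2]=6\delta$.
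\end{lemma}

\begin{lemma}\label{lem:crude}
For all $q\in[0,1]$, $k\geq1$ and $u,v\in V_k$, we have $\|d(u,v)\|_2\leq5k^{1/4}$.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take expectations in~\eqref{eq:decomposition}. The $\xi_k$ are centred, so Lemma~\ref{lem:twins} gives
\[
\Delta:=\E_{q_0}[W_n]-\E_{q_1}[W_n]=\sum_{k=2}^n\frac{\E_{q_0}[D_k]-\E_{q_1}[D_k]}{k(k+1)}\geq\delta\,.
\]
Next, $Y_k$ is a sum of $4(k-1)$ distances between fixed nodes of $V_k$. By Lemma~\ref{lem:crude}, we get $\|\xi_k\|_2\leq\|Y_k\|_2\leq20k^{5/4}$ and $\|D_k\|_2\leq5k^{1/4}$. The $\xi_k$ are martingale differences, hence orthogonal, and~\eqref{eq:decomposition} yields, for every $q$,
\[
\sqrt{\Var_q(W_n)}\leq20\Bigl(\sum_{k\geq2}k^{-3/2}\Bigr)^{1/2}+5\sum_{k\geq2}k^{-7/4}\leq20\sqrt2+\frac{20}3<35\,.
\]
The last step is the usual one for a distinguishing statistic (cf.~\cite[Proposition 7.12]{LP}). Let $P_0,P_1$ be the two laws of the observed tree, and let $c$ be the midpoint of the two means of $W_n$. By the Cauchy--Schwarz inequality,
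\begin{align*}
\Delta^2&=\Bigl(\sum_T\bigl(W_n(T)-c\bigr)\bigl(P_0(T)-P_1(T)\bigr)\Bigr)^2\\
&\leq\sum_T|P_0(T)-P_1(T)|\cdot\sum_T\bigl(W_n(T)-c\bigr)^2\bigl(P_0(T)+P_1(T)\bigr)\\
&\leq2\,d_\tv(q_0,q_1)\Bigl(2\cdot35^2+\frac{\Delta^2}2\Bigr)\,.
\end{align*}
Thus $d_\tv(q_0,q_1)\geq\frac{\Delta^2}{4900+\Delta^2}\geq\frac{\delta^2}{4900+\delta^2}\geq\frac{\delta^2}{5000}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twins}]
Write $\mu_k(q)=\E_q[D_k]$, so that $\mu_1(q)=1$, and fix $k\geq2$. Place a token on each of the twins $(k,A)$ and $(k,B)$, and move each token to its parent. Then, as long as the tokens have different time-labels, move the one with the larger label to its parent. The process stops at a common time-label $J<k$, after a total of $N$ moves, the first two included.

After the first two moves, the nodes that the tokens leave have strictly decreasing labels, all strictly between $J$ and $k$. So each move reads a fresh pair $(U_v,b_v)$, and no pair with $v\in V_J$ is read. Moreover, the law of $U_v$ depends only on the label of $v$, and the rules for moving and stopping involve only labels. Therefore:
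\begin{itemize}
\item the law of $(J,N)$ does not depend on $q$;
\item given $(J,N)$, the $N$ bits that were read are independent Bernoulli$(q)$ variables;
\item given everything that was read, $T_J$ is a BCMRT$(q)$ on $V_J$.
\end{itemize}

The tokens start with opposite types. If the $N$ bits have an odd sum, the tokens end on the same node, and $D_k=N$. If the sum is even, they end on the twins with label $J$, which are joined by a path inside $T_J$, and $D_k=N+D_J$. Since $\E_q[(-1)^{b_v}]=1-2q$, the sum is even with conditional probability $\frac12(1+(1-2q)^N)$. Hence
\begin{equation}\label{eq:twins}
\mu_k(q)=\E\left[N+\frac{1+(1-2q)^N}{2}\,\mu_J(q)\right],
\end{equation}
where the expectation is over $(J,N)$.

The assumption on $q_0,q_1$ says that $|1-2q_1|<1-2q_0$. The fraction in~\eqref{eq:twins} is thus nonnegative, and at least as large at $q_0$ as at $q_1$. As $J<k$, induction on $k$ gives $\mu_k(q_0)\geq\mu_k(q_1)$. For $k=2$ we have $(J,N)=(1,2)$, so $\mu_2(q)=3-2q(1-q)$ and $\mu_2(q_0)-\mu_2(q_1)=6\delta$.
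\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $h(v)$ be the distance from $v$ to the nearer root. We claim that $\E_q[2^{h(v)}]=j$ when $v$ has time-label $j$. This is clear for $j=1$. For $j\geq2$, the parent of $v$ is chosen independently of $\cF_{j-1}$ and has a uniform label, so by induction
\[
\E_q\bigl[2^{h(v)}\bigr]=\frac2{j-1}\sum_{i=1}^{j-1}i=j\,.
\]
For integers $x\geq0$, we have $2x+1\leq5\cdot2^{x/4}$, the ratio of the two sides being largest at $x=5$. So for $v\in V_k$,
\[
\|2h(v)+1\|_2\leq\|2h(v)+1\|_4\leq5k^{1/4}\,.
\]
The lemma follows from $d(u,v)\leq h(u)+h(v)+1$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:crude}, the last sum in~\eqref{eq:decomposition} has bounded expectation. Hence $\E_q[S_n]=4n^2\log n+O(n^2)$, which also recovers~\cite[Proposition 12]{BV}.
\end{remark}

\section{Clustering in time-labelled BCMRT}\label{sec:clustering}

A coloring $\sigma\colon V_n\to\{A,B\}$ is \emph{valid} if twins always receive different colors. Let $\cC$ be the set of valid colorings. For $\sigma\in\cC$, call a time-label \emph{correct} if its two nodes are colored by their types. Let $m(\sigma)$ be the number of correct labels, and let $M^\sigma$ be the number of edges of $T_n$ that are monochromatic under $\sigma$.

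For the true coloring, $M^\sigma$ is Binomial$(2(n-1),1-q)$, so with high probability it is at least
\[
s_n=2(1-q)(n-1)-n^{2/3}\,.
\]
The algorithm of~\cite{BV} searches exhaustively for some $\sigma\in\cC$ with $M^\sigma\geq s_n$. The next statement, which contains~\cite[Theorem 5]{BV}, shows that its output is correlated with the types.

\begin{theorem}\label{thm:clustering}
Let $q\geq0$ and $\varepsilon>0$ satisfy $6q+\varepsilon^2<3/16$, for instance $q\leq1/50$ and $\varepsilon=1/4$. Then
\[
\P_q\Bigl(\exists\,\sigma\in\cC:\ \Bigl|m(\sigma)-\frac n2\Bigr|\leq\varepsilon n\ \text{ and }\ M^\sigma\geq s_n\Bigr)\underset{n\to+\infty}{\longrightarrow}0\,.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
Let $n\geq2$, and let $\cB$ be the deterministic set of $\sigma\in\cC$ with $|m(\sigma)-n/2|\leq\varepsilon n$. For $\Lambda\in\{A,B\}$, let $X_\Lambda^\sigma$ be the number of $k\in\{2,\dots,n\}$ such that $\sigma$ gives different colors to $(k,\Lambda)$ and its parent. For fixed $\sigma$, the variables $X_A^\sigma$ and $X_B^\sigma$ are independent. The root edge is never monochromatic, so $M^\sigma\geq s_n$ implies
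\[
X_A^\sigma+X_B^\sigma\leq t:=2qn+n^{2/3}\,.
\]

Set $z=1/20$. In any realisation of the tree, a valid coloring is specified by choosing the color of $(1,A)$ and then deciding freely, for $k=2,\dots,n$ in turn, whether $(k,A)$ has the color of its parent. Therefore
\begin{equation}\label{eq:A}
\sum_{\sigma\in\cC}z^{X_A^\sigma}=2(1+z)^{n-1}\leq2e^{zn}\,.
\end{equation}

Now fix $\sigma\in\cB$ and write $m=m(\sigma)$. Given that the parent of $(k,B)$ has label $j$, the two nodes have different colors with probability $1-q$ if exactly one of $j,k$ is correct, and with probability $q$ otherwise. There are $m(n-m)$ pairs $j<k$ of the first kind, and $(k,B)$ chooses the label $j$ with probability at least $1/n$. Hence
\[
\E_q[X_B^\sigma]\geq q(n-1)+(1-2q)\frac{m(n-m)}n\geq\frac{m(n-m)}n\geq\Bigl(\frac14-\varepsilon^2\Bigr)n\,,
\]
where the middle step uses $2m(n-m)/n\leq n/2\leq n-1$. Since $X_B^\sigma$ is a sum of independent Bernoulli variables,
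\begin{equation}\label{eq:B}
\E_q\bigl[z^{X_B^\sigma}\bigr]\leq e^{-(1-z)\E_q[X_B^\sigma]}\leq e^{-(1-z)(1/4-\varepsilon^2)n}\,.
\end{equation}
By Markov's inequality, \eqref{eq:A}, \eqref{eq:B} and $1/z<e^3$, the probability in the theorem is at most
\[
z^{-t}\sum_{\sigma\in\cB}\E_q\bigl[z^{X_A^\sigma}\bigr]\,\E_q\bigl[z^{X_B^\sigma}\bigr]\leq2\exp\Bigl(\Bigl(6q+\varepsilon^2-\frac3{16}\Bigr)n+3n^{2/3}\Bigr)\,,
\]
which tends to $0$.
\end{proof}

\end{document}
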